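# The Complexity of Approximating Edit Distance for Hierarchically Specified Strings

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the approximability of the edit distance between two strings that are specified hierarchically, that is, by a straight-line program. Let $n$ be the size of the specification and $N\le 2^n$ the total length of the strings.

We show that, for every $\epsilon>0$, approximating the edit distance within a factor $2^{n^{1/2-\epsilon}}$ is PSPACE-hard, even for binary strings. To our knowledge, not even an approximation scheme running in time polynomial in $n$ had been ruled out in the literature.

We also show that a factor $2^{O(\sqrt{\log N\log\log N})}$ can be achieved within the polynomial hierarchy PH. Hence the exponent $1/2$ in the hardness result cannot be increased unless PH = PSPACE.

**Classification:** Hierarchical Specifications, Grammar Compression, Edit Distance, Hardness of Approximation.

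# 1 Introduction

Long strings are often stored by describing each repeated part once and referring to it by name. The standard model of such a description is the straight-line program, which also captures Lempel–Ziv compression up to a logarithmic factor [Ry03]. A description of size $n$ can specify strings whose length $N$ is exponential in $n$. One would therefore like to compare two strings without expanding them.

Equality can be tested in time polynomial in $n$ [Pl94], but measuring similarity is harder. Lifshits proved that computing the Hamming distance is #P-complete [Li07], and asked for the complexity of weighted edit distance [Li06]. Lohrey [Lo26] recently proved that deciding whether $X$ is a subsequence of $Y$ is PSPACE-complete. This happens exactly when their edit distance is $|Y|-|X|$, so computing the edit distance exactly is PSPACE-hard. It can be done in time $\tilde O(nN)$, which is essentially optimal under the Strong Exponential Time Hypothesis [AB+17, GK+22].

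Approximation is known to help:

1. For explicitly given strings, a $(1+\epsilon)$-approximation can be found in randomized time $N^{1+o(1)}$ for each fixed $\epsilon$ [OA26a].
2. For hierarchically specified strings, Ganesh, Kociumaka, Lincoln and Saha [GK+22] asked which relaxations permit a sublinear dependence on $N$. They obtained a $(1+\epsilon)$-approximation in time $\tilde O(N^{2/3}n^{4/3}\epsilon^{-1/3})$.

This leaves open whether edit distance can be approximated well in time polynomial in $n$ alone. We prove that it cannot unless P = PSPACE, even if the factor allowed is exponential in a power of $n$. We also determine the power at which PSPACE-hardness ends.

Our question is in the spirit of the work of Marathe, Hunt and Ravi [MHR94] on hierarchically specified graphs. Their *approximate burning* replaces each level of a hierarchy by a small graph that preserves a performance guarantee. In Section 3 we construct an analogous graph for the edit distances between all substrings of one length. Their hardness proofs *lift* a local replacement from the expanded object to its specification. In Section 4 we design a replacement that multiplies an approximation gap, and we lift it repeatedly. Table 1 lists the results.

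**Table 1. Edit Distance of Hierarchically Specified Strings**

| Factor | Complexity | Source |
|---|---|---|
| $1$ | PSPACE-hard | follows from [Lo26] |
| $1+\epsilon$ | time $\tilde O(N^{2/3}n^{4/3}\epsilon^{-1/3})$ | [GK+22] |
| $2^{n^{1/2-\epsilon}}$ | PSPACE-hard | Theorem 4.7 |
| $2^{O(\sqrt{\log N\log\log N})}$ | polynomial time with an oracle in PH | Theorem 3.6 |

# 2 Definitions and the Model

Logarithms are to base 2. Positions start at 0, and $Z[x,y)$ is the substring at positions $x,\dots,y-1$.

**Definition 2.1** *A **hierarchical specification** is a sequence of cells. Each cell is either a letter or the concatenation of two earlier cells. Its **size** is the number of cells.*

An instance is a specification of size $n$ with two designated cells, which expand to $X$ and $Y$. Then $N=|X|+|Y|\le 2^n$. We use three standard facts.

**Observation 2.2**

1. *Given a cell for $W$, the power $W^r$ needs $O(\log r)$ further cells.*
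2. *(Lifting.) To replace every letter $a$ of a string by a string $W_a$, it suffices to replace the letter cells by cells for the $W_a$. The sizes of the specifications add.*
3. *Equality of two substrings, given by their endpoints in binary, can be tested in polynomial time [Pl94].*

The **edit distance** $\mathrm{ed}(X,Y)$ is the least number of insertions, deletions and substitutions that turn $X$ into $Y$. An **alignment** is an order-preserving matching between equal letters of $X$ and $Y$. When $|X|=|Y|$, let $\Delta(X,Y)$ be the least number of letters of $X$ left unmatched by an alignment. Then
$$\Delta(X,Y)\le \mathrm{ed}(X,Y)\le 2\Delta(X,Y). \tag{1}$$

**Definition 2.3** *A function **approximates edit distance within a factor $f$** if its value always lies between $\mathrm{ed}(X,Y)$ and $f\cdot\mathrm{ed}(X,Y)$. Approximation within $f$ is **PSPACE-hard** if every such function is PSPACE-hard under polynomial time Turing reductions.*

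# 3 Approximation within the Polynomial Hierarchy

## 3.1 The Basic Technique: Burning Windows

We consider windows of lengths $1,b,b^2,\dots$. Distances between windows of one length can be estimated from those of the preceding length. Applied directly, this recursion adds quantifiers at every level. We avoid that by replacing each level with a burnt graph that has a short description. All the burnt graphs can then be guessed at once, and each is checked against its predecessor only.

Assume $N\ge16$, and put
$$b=2^{\lceil\sqrt{\log N\log\log N}\rceil},\qquad h=\lceil \log N/\log b\rceil,\qquad \ell_j=b^j,\qquad \rho=2\log\ell_h+6 .$$
Thus $b\ge8$, $N\le \ell_h\le bN$ and $\rho=O(\log N)$. Let $\diamond$ be a new letter and let
$$Z=\diamond^{6\ell_h}\,X\,\diamond^{6\ell_h}\,Y\,\diamond^{6\ell_h}.$$
This string has a specification of size $O(n)$. We read $\diamond$ at all positions outside $Z$.

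At level $j$, the *window* at an integer $x$ is $Z[x,x+\ell_j)$, and the *wide window* is $Z[x-3\ell_j,x+3\ell_j)$. Let $e_j(x,y)$ be the edit distance between the windows at $x$ and $y$, and $e_j^+(x,y)$ that between the wide windows. Note that $e_j$ is a pseudometric, $e_j\le\ell_j$, and $e_j(y,y+r)\le2|r|$.

If $X$ and $Y$ start at positions $x^*$ and $y^*$ of $Z$, then
$$\mathrm{ed}(X,Y)\le e_h(x^*,y^*),\qquad e_h^+(x^*,y^*)\le 2\,\mathrm{ed}(X,Y). \tag{2}$$
The first inequality holds because erasing every $\diamond$ cannot increase edit distance. For the second, edit $X$ into $Y$ and then adjust the number of trailing letters $\diamond$.

**Definition 3.1** *A **band** $(I,s,w)$ consists of an interval $I$, an integer $s$ and an integer $w\ge0$. It stands for the edges $\{z,z+s\}$, $z\in I$, each of weight $w$. A **burnt graph** of level $j$ is given by a list of bands. Its vertices are the integers. It has the edges of its bands, and an edge of weight $0$ between $x$ and $y$ whenever $e_j(x,y)=0$. Level $0$ has no bands.*

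Consider the walks from $x$ to $y$ in this graph that have at most $2\rho+3$ edges and all inner vertices in $[-|Z|,2|Z|]$. Let $\tau_j(x,y)$ be the minimum of $\ell_j$ and the weights of these walks. The burnt graph of level $j-1$ gives the following estimate for level $j$:
$$U_j(x,y)=\sum_{i=0}^{b-1}\ \min_{r\in\mathbb Z}\Big(\tau_{j-1}(x+i\ell_{j-1},\ y+i\ell_{j-1}+r)+2|r|\Big).$$

**Lemma 3.2** *Given the bands of level $j-1$ and integers $x,y$, a number $\tilde U_j(x,y)$ between $U_j(x,y)$ and $2U_j(x,y)$ can be computed in deterministic polynomial time with a fixed oracle in PH.*

**Proof:** Each summand is at most $\ell_{j-1}$, so only $|r|\le\ell_{j-1}$ matters. By Observation 2.2(3), a walk can be verified in polynomial time. Hence each summand is computable with an NP oracle, and $U_j$ is a function in $\#\mathrm P^{\mathrm{NP}}$. Stockmeyer's theorem [St85] states that every #P function can be approximated within any fixed factor greater than 1 in deterministic polynomial time with a $\Sigma_2^p$ oracle. The theorem relativizes, which gives the lemma. ∎

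> **Procedure HED**
>
> **Input:** A hierarchical specification of $X$ and $Y$, of size $n$.
>
> 1. Call a sequence of burnt graphs for levels $1,\dots,h$ *accepted* if $w\ge\tilde U_j(z,z+s)$ for every $j$, every band $(I,s,w)$ of level $j$, and every $z\in I$.
> 2. Output the least value of $\tau_h(x^*,y^*)$ over all accepted sequences of at most $q(n)$ bits.
>
> **Remark:** The polynomial $q$ is fixed in the proof of Theorem 3.6.

## 3.2 Correctness

**Lemma 3.3** *For an accepted sequence, $\tau_j\ge e_j$ at every level.*

**Proof:** We use induction on $j$. At level 0 the two functions are equal. For $j\ge1$, the induction hypothesis and the triangle inequality show that the $i$th summand of $U_j(x,y)$ is at least $e_{j-1}(x+i\ell_{j-1},y+i\ell_{j-1})$. So $U_j\ge e_j$, and every edge $\{x,y\}$ of level $j$ has weight at least $e_j(x,y)$. The claim follows because $e_j$ is a pseudometric bounded by $\ell_j$. ∎

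## 3.3 Performance Guarantee

We first bound the loss in passing from one level to the next. The branching factor $b$ enters only additively.

**Lemma 3.4** *Suppose that $\tau_{j-1}\le\alpha\, e^+_{j-1}$ everywhere. Then for all integers $x,y,a$ with $|a|\le\ell_j$,*
$$U_j(x+a,y+a)\le(12\alpha+2b)\,e_j^+(x,y).$$

**Proof:** Write $\ell=\ell_j$, $\ell'=\ell_{j-1}$ and $e=e_j^+(x,y)$. An optimal sequence of edits between the wide windows gives a nondecreasing map $f$ on the integers of $[-3\ell,3\ell]$, fixing both endpoints, with
$$\sum_{p=-3\ell}^{3\ell-1}\mathrm{ed}\big(Z[x+p,x+p+1),\ Z[y+f(p),y+f(p+1))\big)=e .$$
Let $E(p,p')$ be the part of this sum over $[p,p')$. It bounds the edit distance between $Z[x+p,x+p')$ and $Z[y+f(p),y+f(p'))$, and hence also the difference of their lengths. In particular $|f(p)-p|\le e$.

For $0\le i<b$, put $p_i=a+(i-3)\ell'$ and $r_i=f(p_i)-p_i$. The interval $[p_i,p_i+6\ell']$ lies in $[-3\ell,3\ell]$. Correcting the length of the second string gives
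$$e^+_{j-1}(x+a+i\ell',\ y+a+i\ell'+r_i)\le2E(p_i,p_i+6\ell').$$
No integer lies in more than six of the intervals $[p_i,p_i+6\ell')$. Using $r_i$ in the $i$th summand of $U_j$ therefore gives a total of at most $12\alpha e+2be$. ∎

Next we show that polynomially many bands represent all the distances at one level.

**Lemma 3.5** *For all integers $1\le j\le h$ and $\beta\ge1$, there is a burnt graph of level $j$ with $O(n^2\rho^4)$ bands such that:*

1. *Every band has the form $([x-\ell_j,x+\ell_j],\,s,\,\beta e)$, where $x$ and $x+s$ are positions of $Z$ and $e_j^+(x,x+s)\le e\le12\ell_j$.*
2. *$\tau_j\le(4\rho+2)\beta\,e_j^+$ everywhere.*

**Proof:** Write $\ell=\ell_j$ and $\delta=\ell/(2\rho+1)$.

**Representatives.** For each concatenation cell used in $Z$, choose one occurrence and mark the first position of its right part. Every substring of length at least 2 has an occurrence containing a mark: take the lowest cell in the derivation that contains the substring, and move to the chosen occurrence of that cell.

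Every wide window occurs inside $Z$, since one that extends outside $Z$ equals $\diamond^{6\ell}$. Thus every integer $x$ has a *representative* $\hat x$, a position of $Z$ that has the same wide window and lies within $3\ell$ of a mark. Partition the positions of $Z$ within $3\ell$ of a mark into $O(n\rho)$ groups of diameter at most $\delta$.

**Bands.** For each ordered pair of groups $(G,G')$ and each power of two $e\in[1,12\ell]$, let
$$S=\{y-x:\ x\in G,\ y\in G',\ e_j^+(x,y)\le e\}.$$
If $S$ is nonempty, fix $s_0\in S$. Choose a maximal list $s_1,\dots,s_r\in S$ such that the numbers $d_i=s_i-s_0$ have $2^r$ distinct subset sums. Since $|d_i|\le2\delta\le\ell$, we have $2^r\le(r+1)\ell$, and so $r\le\rho$. By maximality, every $s\in S$ can be written as
$$s=s_0+\sum_{i=1}^r\lambda_id_i,\qquad\lambda_i\in\{-1,0,1\}. \tag{3}$$
For $0\le i\le r$, choose $x_i\in G$ witnessing $s_i\in S$, and include the band $([x_i-\ell,x_i+\ell],s_i,\beta e)$. This gives (1) of the lemma and the bound on the number of bands.

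**Walks.** If $e_j^+(x,y)=0$, then $\tau_j(x,y)=0$. Otherwise let $e$ be the least power of two that is at least $e_j^+(x,y)$. Let $G$ and $G'$ contain $\hat x$ and $\hat y$, and expand $\hat y-\hat x$ as in (3).

Go from $x$ to $\hat x$ at no cost. For each $i$ with $\lambda_i\ne0$, move from the current point $z$ along two edges:
$$z\to z+s_i\to z+d_i\quad\text{if }\lambda_i=1,\qquad\quad z\to z+s_0\to z-d_i\quad\text{if }\lambda_i=-1 .$$
Finally add $s_0$ to reach $\hat y$, and go to $y$ at no cost.

Each current point is within $2\rho\delta$ of $\hat x$, and hence within $\ell$ of every $x_i$. So the required edges belong to the bands, and all inner vertices are within $\ell$ of a position of $Z$. The walk has at most $2\rho+3$ edges. Its weight is at most $(2\rho+1)\beta e\le(4\rho+2)\beta e_j^+(x,y)$. ∎

**Theorem 3.6** *The edit distance of hierarchically specified strings can be approximated within a factor $2^{O(\sqrt{\log N\log\log N})}$ in deterministic polynomial time with a fixed oracle in PH.*

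**Proof:** Put $\alpha_0=1$, $\beta_j=2(12\alpha_{j-1}+2b)$ and $\alpha_j=(4\rho+2)\beta_j$. Then
$$\alpha_h\le b\,(112\rho+56)^h=2^{O(\sqrt{\log N\log\log N})}.$$
At level $j\ge1$, take the burnt graph of Lemma 3.5 with $\beta=\beta_j$. Then $\tau_j\le\alpha_je_j^+$ for all $j\ge0$. By Lemmas 3.2 and 3.4, this sequence is accepted. Its length in bits is bounded by a fixed polynomial in $n$, which we take as $q$. By (2) and Lemma 3.3, the output of HED lies between $\mathrm{ed}(X,Y)$ and $2\alpha_h\,\mathrm{ed}(X,Y)$.

Acceptance is one universal quantifier applied to the computation of Lemma 3.2. The statement that the output is at most a given number needs one further existential quantifier. It therefore lies in a level of PH that does not depend on $h$. Binary search finds the output. ∎

# 4 Non-Approximability Results

The reduction has three steps. We first express a PSPACE computation as a game against chance. We then encode the game in two strings, so that the offset at which they are compared records the moves played so far. Finally we substitute such pairs of strings into one another, which multiplies their small gaps.

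## 4.1 Games

**Definition 4.1** *A **game** has variables $z_1,\dots,z_m\in\{\pm1\}$, each labeled **chosen** or **random**, and a payoff*
$$F(z)=\frac1k\sum_{c=1}^k\sigma_c\prod_{i\in S_c}z_i,\qquad\sigma_c\in\{\pm1\},\quad S_c\subseteq\{1,\dots,m\}.$$
*The variables are set in order. A player sets the chosen ones, knowing all earlier values, and fair coins set the random ones. The **value** $\mathrm{val}$ is the largest expected payoff that the player can obtain.*

We use Shamir's theorem [Sh92] in the following form. Every language in PSPACE has a polynomial time public-coin interactive proof in which members are accepted with probability 1 and non-members with probability at most $1/2$.

**Lemma 4.2** *For every language in PSPACE, there is a polynomial time map from inputs to games with $k\ge8$ such that $\mathrm{val}=0$ for members and $\mathrm{val}\le-4/k$ for non-members.*

**Proof:** Pad the messages of the protocol to fixed lengths. The prover's bits are chosen variables and the verifier's coins are random variables. Express the verifier's final test as a 3CNF formula with $r$ clauses, whose auxiliary variables are chosen variables placed last. For a member, the player can always satisfy every clause. For a non-member, every strategy violates some clause with probability at least $1/2$.

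Let $+1$ mean true. For a clause with literals $l_1,l_2,l_3$, the expression $-\frac18(1-l_1)(1-l_2)(1-l_3)$ is an average of eight signed monomials. It equals $-1$ if the clause is violated and $0$ otherwise. Let $F$ be the average of these expressions, so that $k=8r$. ∎

## 4.2 Encoding a Game in Offsets

**Definition 4.3** *Let $u,v\in\{\pm1\}^T$. A **schedule** is a sequence of integers $s=(s_0,\dots,s_{T-1})$. With $s_{-1}=s_T=0$, its **variation** is $\|s\|=\sum_{p=0}^T|s_p-s_{p-1}|$. Position $p$ is an **error** if $p+s_p\notin[0,T)$ or $u_p\ne v_{p+s_p}$. The number of errors is $\mathrm{err}(s)$.*

**Lemma 4.4** *Consider a game, a number $0<\eta<1$ and an integer $K\ge1$. Let $H$ be the least power of two that is at least $9m^2K/\eta$, and put*
$$J=H^2,\qquad\Pi=J^m,\qquad V=2mJ^{m-1},\qquad\theta=(1-\mathrm{val})/2 .$$
*For every integer $T\ge4kH\Pi^2$, one can construct, in time polynomial in $m$, $k$ and $\log T$, a specification of size $O((m+k)\log T)$ of strings $u,v\in\{\pm1\}^T$ such that:*

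1. *Some schedule has $\|s\|\le V$ and $\mathrm{err}(s)\le(\theta+\eta)T$.*
2. *Every schedule with $\|s\|\le KV$ has $\mathrm{err}(s)\ge(\theta-\eta)T$.*

**Proof:** Give variable $i$ the scale
$$B_i=\begin{cases}J^{m-i}&\text{if $z_i$ is chosen,}\\ HJ^{m-i}&\text{if $z_i$ is random.}\end{cases}$$
These are powers of two with $B_1\le\Pi/H$ and $B_{i+1}\le B_i/H$. In particular $\sum_{j>i}B_j\le2B_i/H$. Note also that $KV\le\Pi$.

Let $\omega_i(x)=(-1)^{\lfloor x/B_i\rfloor}$. Adding $B_i$ to $x$ negates $\omega_i$, while adding $B_j$ with $j<i$ leaves it unchanged. Let $Q$ be the largest multiple of $\Pi$ with $kQ\Pi+\Pi\le T$. For fixed integers $y,y'$ and uniform $x\in[0,Q)$,
$$\Pr[\omega_i(x+y)\ne\omega_i(x+y')]\le|y-y'|/B_i . \tag{4}$$

**Construction.** The strings $u^{(m)}$ and $v^{(m)}$ each consist of $k$ segments of length $Q$. At position $x$ of segment $c$, their letters are respectively
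$$\prod_{i\in S_c}\omega_i(x)\qquad\text{and}\qquad\sigma_c\prod_{i\in S_c}\omega_i(x).$$
Now take $i=m,\dots,1$. If $z_i$ is chosen, put $u^{(i-1)}=(u^{(i)})^J$ and $v^{(i-1)}=(v^{(i)})^J$. If $z_i$ is random, put
$$u^{(i-1)}=(u^{(i)})^J\,1^{B_i},\qquad v^{(i-1)}=(v^{(i)})^{J/2}\,1^{B_i}\,(v^{(i)})^{J/2}.$$
Obtain $u$ and $v$ by appending 1's to $u^{(0)}$ and $v^{(0)}$ until the length is $T$.

Call the inserted and appended 1's *filler*. Each string has at most $mHJ^{m-1}\le\Pi$ inserted 1's, so the length before appending is indeed at most $T$. The total amount of filler in each string is $T-kQ\Pi\le2k\Pi^2\le T/(2H)$. It follows that $Q\ge2H\Pi$.

In a segment, a prefix of length $2^{r+1}$ consists of the prefix of length $2^r$ followed by either itself or its negation. By keeping cells for both signs, we specify one period $\Pi$ with $O(\log\Pi)$ cells. Observation 2.2(1) now gives the size and time bounds.

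**A random position.** Call the $J^i$ copies of $u^{(i)}$ in this construction the *blocks of level $i$*. A block of level $m$ is named by $a\in[0,J)^m$, where $a_i$ is the index of the copy taken at level $i$. For random $z_i$, let $\xi_i=1$ if $a_i\ge J/2$, and $\xi_i=0$ otherwise. Put
$$\phi_i=\sum_{j\le i,\ z_j\text{ random}}\xi_jB_j .$$
The corresponding copy of $v^{(m)}$ starts $\phi_m\le\Pi$ positions later in $v$ than block $a$ does in $u$.

A uniform non-filler position $p$ of $u$ consists of independent uniform choices of a block $a$, a segment $c$, and $x\in[0,Q)$. Suppose $\|s\|\le KV$, so that $|s_p|\le\Pi$. Except with probability $4\Pi/Q\le2/H$, we have $x\in[2\Pi,Q-2\Pi)$. Then $p+s_p$ lies in the corresponding segment of $v$, and
$$u_p\,v_{p+s_p}=\sigma_c\prod_{i\in S_c}\zeta_i,\qquad\text{where }\ \zeta_i=\omega_i(x)\,\omega_i(x+s_p-\phi_m). \tag{5}$$

**Proof of part 1.** Let the coins be $z_i=(-1)^{\xi_i}$, and let the player follow an optimal deterministic strategy. Write the player's moves also as $z_i=(-1)^{\xi_i}$. For chosen $z_i$, the bit $\xi_i$ depends only on $a_1,\dots,a_{i-1}$.

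Start from the zero schedule. For each chosen $z_i$ and each block of level $i-1$, add $\xi_iB_i$ throughout that block. The variation is at most $\sum_i2J^{i-1}J^{m-i}=V$.

Now $s_p-\phi_m=\sum_j\pm\xi_jB_j$, which depends only on $a$. The terms with $j<i$ do not affect $\omega_i$, and term $i$ multiplies it by $z_i$. By (4), the remaining terms change it with probability at most $2/H$. So $\zeta=z$ except with probability $2m/H$.

Since $c$ is independent of $z$, the product $\sigma_c\prod_{i\in S_c}z_i$ equals $-1$ with probability $\theta$. Counting all filler positions as errors, we get $\mathrm{err}(s)/T\le\theta+(2m+3)/H\le\theta+\eta$.

**Proof of part 2.** We extract a play of the game from the schedule. Let $s^{(i)}$ be the value of $s$ at the first position of the level-$i$ block containing $p$. Let $\nu_i$ be the total absolute change of $s$ between consecutive positions of that block. The blocks of level $i$ are disjoint and equally likely, so
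$$\mathbb E\,\nu_i\le KV/J^i=2mKJ^{m-1-i}.$$
Put $i'=i$ if $z_i$ is chosen, and $i'=i-1$ if $z_i$ is random. In both cases $\mathbb E\,\nu_{i'}\le2mKB_i/H$. Define
$$y_i=s^{(i')}-\phi_i,\qquad z_i=\omega_i(x)\,\omega_i(x+y_i).$$

Each $z_i$ is a function of $x,a_1,\dots,a_i$. If variable $i$ is random, then $z_i$ is $(-1)^{\xi_i}$ times a function of $x,a_1,\dots,a_{i-1}$. It is therefore uniform conditional on $z_1,\dots,z_{i-1}$.

Consequently, the expected value of the remaining game is unchanged when a random variable is set. It cannot increase when a chosen variable is set. Hence $\mathbb E\,F(z)\le\mathrm{val}$. Since $c$ is independent of $z$,
$$\Pr\Big[\sigma_c\prod_{i\in S_c}z_i=-1\Big]\ge\theta. \tag{6}$$

It remains to compare $z$ with $\zeta$. First, $\Pr[s_p\ne s^{(m)}]\le\mathbb E\,\nu_m\le2mK/H$. Next let $y=s^{(m)}-\phi_m$. Both $y$ and $y_i$ depend only on $a$, and $|y-y_i|\le\nu_{i'}+2B_i/H$. Applying (4) for each fixed $a$ and averaging gives
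$$\Pr[\omega_i(x+y)\ne\omega_i(x+y_i)]\le(2mK+2)/H\le4mK/H .$$
Thus (5) holds with $\zeta=z$, except with probability at most
$$(2+2mK+4m^2K)/H\le8m^2K/H.$$
By (6), and allowing for the filler, $\mathrm{err}(s)/T\ge\theta-9m^2K/H\ge\theta-\eta$. ∎

## 4.3 From Offsets to Edit Distance

We now replace each letter of $u$ and $v$ by a padded binary string. The padding makes changes of offset expensive. Fix $0<\eta<1$. Call a binary string *sparse in the letter $\gamma$* if, in each of its prefixes and suffixes, at most an $\eta$ fraction of the letters equal $\gamma$.

**Lemma 4.5** *Let $A_{+1},A_{-1}\in\{0,1\}^L$ be sparse in $\gamma$, and let $d=\Delta(A_{+1},A_{-1})$. Let $M\ge L/\eta$ be an integer and let $P=L+2M$. For $u,v\in\{\pm1\}^T$, form the concatenations*
$$X=\prod_{p=0}^{T-1}\gamma^MA_{u_p}\gamma^M,\qquad Y=\prod_{p=0}^{T-1}\gamma^MA_{v_p}\gamma^M .$$
*Then the following statements hold, where $R=2\Delta(X,Y)/M$.*

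1. *$X$ and $Y$ are sparse in $1-\gamma$.*
2. *Every schedule satisfies $\Delta(X,Y)\le d\cdot\mathrm{err}(s)+P\|s\|$.*
3. *Some schedule satisfies $\|s\|\le R$ and $\Delta(X,Y)\ge(1-\eta)\,d\,(\mathrm{err}(s)-R)$.*

**Proof:** Call the $T$ factors of length $P$ *pieces*, and the copies of $A_{\pm1}$ in them *cores*.

(1) A prefix or suffix that meets $r$ cores has length at least $rM$. It contains at most $rL$ letters $1-\gamma$.

(2) For $-1\le p\le T$, let $f(p)=\min\{T,\ \max_{-1\le p'\le p}(p'+s_{p'})\}$. This function rises from $-1$ to $T$, and its increase at $p$ is at most $1+|s_p-s_{p-1}|$. So it increases at least $T+1-\|s\|$ times. Discard the last increase. This leaves at least $T-\|s\|$ indices $p\in[0,T)$ on which $p+s_p$ is strictly increasing and lies in $[0,T)$.

For these indices, align piece $p$ of $X$ optimally with piece $p+s_p$ of $Y$. This leaves at most $d$ letters of the piece unmatched if $p$ is an error, and none otherwise. Each remaining piece of $X$ costs $P$.

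(3) Fix an optimal alignment. The *displacement* of a matched pair of positions $(i,j)$ is $j-i$. List the displacements in order, with a 0 at each end. The change between neighbors is at most the number of letters skipped between them in the two strings. So the list has total variation at most $2\Delta(X,Y)$, and so does every sublist.

A *core pair* is a matched pair with both letters in cores. If it joins piece $p$ of $X$ to piece $p'$ of $Y$, its *offset* is $p'-p$. Its displacement is then within $L$ of $(p'-p)P$. Thus a change of $r\ne0$ in offset forces a change of at least $|r|P-2L\ge|r|M$ in displacement. The list of offsets of core pairs, with a 0 at each end, therefore has total variation at most $R$.

Let $s_p$ be the offset of the first core pair in piece $p$ of $X$, or $s_{p-1}$ if there is none. Then $\|s\|\le R$. Moreover, at most $R$ pieces of $X$ have core pairs with two different offsets.

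Consider any other piece $p$ for which $p$ is an error. Its core pairs, if any, all lead into one core, which holds the other of the two strings $A_{\pm1}$. So at least $d$ letters of its core are not in core pairs.

If such a letter is matched, it is matched to padding and equals $\gamma$. It must then lie in the prefix of the core before the first core pair, or in the suffix after the last one. (If there is no core pair, take the whole core as the prefix.) By sparsity, at most an $\eta$ fraction of this prefix and suffix is matched. Hence the core has at least $(1-\eta)d$ unmatched letters. Summing over these pieces proves the claim. ∎

## 4.4 Amplifying the Gap

**Lemma 4.6** *Take a game from Lemma 4.2, let $\mu=m+k$, and let $t\ge\mu$ be an integer. In time polynomial in $t$, one can construct a rational $D>0$ and a specification of size $O(\mu^2t^2)$ of binary strings $X,Y$ of equal length such that:*

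1. *If $\mathrm{val}=0$, then $\Delta(X,Y)\le D$.*
2. *If $\mathrm{val}\le-4/k$, then $\Delta(X,Y)\ge(1+1/k)^tD$.*

**Proof:** Put $\eta=1/(4k)$, $g=1+4\eta$ and $K=12\cdot2^t/\eta$. Take $H$, $\Pi$ and $V$ from Lemma 4.4. Define
$$T_0=4kH\Pi^2,\qquad T_{j+1}=12T_j/\eta,\qquad D_0=1,\qquad D_{j+1}=(\tfrac12+2\eta)T_jD_j .$$

**Construction.** We build pairs $X_j,Y_j$ of common length $L_j$. They are sparse in the letter $j\bmod2$ and satisfy
$$L_j\le\eta^2T_jD_j/(6V). \tag{7}$$
Start with $X_0=1^{4k}\,0\,1^{4k}$ and $Y_0=1^{8k+1}$. These are sparse in 0. They satisfy (7) because $\Pi\ge V$ and $H\ge108/\eta^2$.

Given $X_j$ and $Y_j$, let $M_j$ be the largest power of two that is at most $\eta T_jD_j/(3V)$. By (7),
$$M_j\ge\frac{\eta T_jD_j}{6V}\ge\frac{L_j}{\eta},\qquad P_j:=L_j+2M_j\le\frac{\eta T_jD_j}{V}. \tag{8}$$
Take the strings $u,v$ of length $T_j$ from Lemma 4.4. Apply Lemma 4.5 with $A_{+1}=X_j$, $A_{-1}=Y_j$, $\gamma=j\bmod2$ and $M=M_j$. Call the result $X_{j+1},Y_{j+1}$. The required sparsity follows from Lemma 4.5(1). Condition (7) is preserved because
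$$L_{j+1}=T_jP_j\le2\eta T_jD_{j+1}/V=\eta^2T_{j+1}D_{j+1}/(6V).$$
The output is $X=X_t$, $Y=Y_t$ and $D=D_t$. Write $\Delta_j=\Delta(X_j,Y_j)$, so that $\Delta_0=D_0=1$.

**Case 1:** $\mathrm{val}=0$. Here $\theta=1/2$. Suppose $\Delta_j\le D_j$. Lemmas 4.4(1) and 4.5(2), together with (8), give
$$\Delta_{j+1}\le D_j(\tfrac12+\eta)T_j+P_jV\le D_{j+1}.$$

**Case 2:** $\mathrm{val}\le-4/k$. Here $\theta\ge\frac12+8\eta$. Suppose that $\Delta_j\ge g^jD_j$ but $\Delta_{j+1}<g^{j+1}D_{j+1}$ for some $j<t$. Then $\Delta_{j+1}\le2^tT_jD_j$. By (8), the quantity $R$ of Lemma 4.5 satisfies
$$R=2\Delta_{j+1}/M_j\le KV\le\Pi\le\eta T_j .$$
So Lemma 4.4(2) applies to the schedule of Lemma 4.5(3), and that schedule has at least $(\frac12+7\eta)T_j$ errors. Since $\eta\le1/32$,
$$\Delta_{j+1}\ge(1-\eta)(\tfrac12+6\eta)T_j\Delta_j\ge(\tfrac12+5\eta)\,T_j\,g^jD_j\ge g^{j+1}D_{j+1}.$$
This is a contradiction. Hence $\Delta_t\ge g^tD_t$.

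**Size.** We have $\log H=O(t)$, so $\log T_j=O(\mu t)$ and $\log M_j=O(\mu t^2)$ for $j<t$. Each padding string has the form $0^{2^r}$ or $1^{2^r}$. All of them together need $O(\mu t^2)$ cells, which are shared among the rounds. By lifting (Observation 2.2(2)), each round adds only the $O(\mu^2t)$ cells for $u$ and $v$, and a constant number of further cells. The total is $O(\mu^2t^2)$, and the construction takes polynomial time. ∎

**Theorem 4.7** *For every $\epsilon>0$, it is PSPACE-hard to approximate the edit distance of hierarchically specified strings within a factor $2^{n^{1/2-\epsilon}}$, where $n$ is the size of the specification. This holds even for binary strings of equal length.*

**Proof:** We may assume $\epsilon<1/2$. Given an input for a language in PSPACE, apply Lemmas 4.2 and 4.6. There is an absolute integer constant $C\ge1$ such that $n\le(C\mu t)^2$. Choose $t=(2C\mu)^{\lceil1/\epsilon\rceil}$, which is polynomial in the length of the input. Then
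$$n^{1/2-\epsilon}\le C\mu\,t^{1-2\epsilon}\le t/(4\mu)<t/k-1 .$$

For a member, (1) gives $\mathrm{ed}(X,Y)\le2D$. The approximate value is then less than $2^{t/k}D\le(1+1/k)^tD$. For a non-member, the approximate value is at least $\mathrm{ed}(X,Y)\ge(1+1/k)^tD$. One comparison decides membership. ∎

**Corollary 4.8** *For every $0<\epsilon<1/2$, approximation is PSPACE-hard for each of the factors $2^{n^{1/2-\epsilon}}$ and $2^{(\log N)^{1/2-\epsilon}}$. Unless PH = PSPACE, it is PSPACE-hard for neither $2^{n^{1/2+\epsilon}}$ nor $2^{(\log N)^{1/2+\epsilon}}$.*

*The same holds for weighted edit distance over any fixed alphabet of at least two letters, with any fixed positive costs for the edit operations.*

**Proof:** Combine Theorems 3.6 and 4.7 with $\log N\le n$, computing the distance exactly when $N$ is below a constant. Fixed positive costs change the distance by at most a constant factor, which is absorbed by a change in $\epsilon$. ∎

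# 5 Conclusions and Related Work

We have shown that approximating the edit distance of hierarchically specified strings is PSPACE-hard up to the factor $2^{n^{1/2-\epsilon}}$, and that the exponent $1/2$ is optimal for PSPACE-hardness unless PH = PSPACE. Procedure HED is not an efficient algorithm. Whether a factor $N^{o(1)}$ can be achieved in polynomial time without an oracle remains open.

Several ingredients have antecedents besides [MHR94]. Recursion on shifted windows, and the factor $2^{O(\sqrt{\log N\log\log N})}$, originate in the embedding of edit distance into $\ell_1$ by Ostrovsky and Rabani [OR07]. Andoni and Onak [AO09] replace the metric at each level of that recursion by a simpler one, and our estimate $U_j$ resembles the tree distance of [AKO10]. The marks in Lemma 3.5 form a string attractor in the sense of [KP18]. The subset-sum argument in that lemma is classical, and has recently been used to sparsify Cayley graphs [BK+25].

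Condon et al. [CF+97] developed interactive proofs as a source of PSPACE-hard approximation problems, and Agarwal and Condon [AC98] applied that approach to hierarchical MAX-SAT. Lemma 4.2 is a routine statement of this kind. An assignment is stored in an offset in the reductions for exact problems in [AB+17]. Repeated substitution of shifted strings is used for query lower bounds in [AKO10]. Finally, the distortion in [OR07] was recently shown to be optimal up to the constant in the exponent [OA26b]. That theorem concerns embeddings rather than computation, and our proofs do not use it.

# References

[AB+17] A. Abboud, A. Backurs, K. Bringmann and M. Künnemann. Fine-grained complexity of analyzing compressed data: quantifying improvements over decompress-and-solve. *FOCS*, 2017.

[AC98] S. Agarwal and A. Condon. On approximation algorithms for hierarchical MAX-SAT. *J. Algorithms* 26, 1998.

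[AKO10] A. Andoni, R. Krauthgamer and K. Onak. Polylogarithmic approximation for edit distance and the asymmetric query complexity. *FOCS*, 2010.

[AO09] A. Andoni and K. Onak. Approximating edit distance in near-linear time. *STOC*, 2009.

[BK+25] A. Basu, P. K. Kothari, Y. P. Liu and R. Meka. Sparsifying sums of positive semidefinite matrices. arXiv:2508.08169, 2025.

[CF+97] A. Condon, J. Feigenbaum, C. Lund and P. Shor. Random debaters and the hardness of approximating stochastic functions. *SIAM J. Comput.* 26, 1997.

[GK+22] A. Ganesh, T. Kociumaka, A. Lincoln and B. Saha. How compression and approximation affect efficiency in string distance measures. *SODA*, 2022.

[KP18] D. Kempa and N. Prezza. At the roots of dictionary compression: string attractors. *STOC*, 2018.

[Li06] Y. Lifshits. Solving classical string problems on compressed texts. arXiv:cs/0604058, 2006.

[Li07] Y. Lifshits. Processing compressed texts: a tractability border. *CPM*, 2007.

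[Lo26] M. Lohrey. Compressed subsequence checking is PSPACE-complete. arXiv:2609.14490, 2026.

[MHR94] M. V. Marathe, H. B. Hunt III and S. S. Ravi. The complexity of approximating PSPACE-complete problems for hierarchical specifications. *Nordic J. Computing* 1, 1994.

[OA26a] OpenAI. An almost-linear approximation scheme for edit distance. Preprint, github.com/openai/math, 2026.

[OA26b] OpenAI. Edit distance in $\ell_1$: matching bounds up to constants in the exponent. Preprint, github.com/openai/math, 2026.

[OR07] R. Ostrovsky and Y. Rabani. Low distortion embeddings for edit distance. *J. ACM* 54, 2007.

[Pl94] W. Plandowski. Testing equivalence of morphisms on context-free languages. *ESA*, 1994.

[Ry03] W. Rytter. Application of Lempel–Ziv factorization to the approximation of grammar-based compression. *Theoret. Comput. Sci.* 302, 2003.

[Sh92] A. Shamir. IP = PSPACE. *J. ACM* 39, 1992.

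[St85] L. Stockmeyer. On approximation algorithms for #P. *SIAM J. Comput.* 14, 1985.
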